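\documentclass[aps,prl,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\aver}[1]{\left\langle #1 \right\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\erfc}{\mathrm{erfc}}

\begin{document}
\title{An Elementary Derivation of the Eigenvalue--Eigenvector Distribution
in Complex Symmetric Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of an eigenvalue and its eigenvector in the Gaussian
ensemble of complex symmetric matrices (class AI$^\dag$) was found by Akemann,
Fyodorov and Savin by means of supersymmetry and computer algebra. We give a
short proof of their formula for every size $N\ge2$ and in the whole complex
plane. A unitary congruence moves the eigenvector to a coordinate axis without
changing the ensemble, and the eigenvalue equation is then solved for the first
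column of the matrix. At the chosen eigenvector the Jacobian is block
triangular, and the one remaining average is a count of the cycles of
permutations. The spectral density, the distribution of the nonorthogonality
overlap, and their bulk and edge limits follow.
\end{abstract}
\maketitle

Complex symmetric matrices represent one of the three types of bulk statistics
expected for non-Hermitian random matrices and dissipative chaotic systems
\cite{HKKU}. They are harder to treat than Ginibre matrices, because the Schur
decomposition does not respect their symmetry. Their eigenvalue density and the
law of their diagonal Chalker--Mehlig overlap \cite{ChM} were obtained only
recently by Akemann, Fyodorov and Savin \cite{AFS}, as consequences of an exact
formula for the joint probability density function (JPDF) of an eigenvalue and
its eigenvector.

The derivation in Ref.~\cite{AFS} starts from Fyodorov's Kac--Rice formula for
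eigenpairs \cite{F25}. It passes through Grassmann integrals, a $4N\times4N$
Pfaffian and a $4\times4$ determinant, whose Wick expansion is completed by
computer. Within the same Kac--Rice formalism, Crumpton and Mezzadri \cite{CrM}
have since treated an ensemble interpolating between classes A and AI$^\dag$,
which contains the formula as an endpoint. Other recent work expresses the joint
density of all eigenvalues as a noncompact orbital integral \cite{XCR} and finds
mean overlaps at large $N$ by replicas \cite{CXR}.

This Letter derives the JPDF from the change-of-variables formula and the
expansion of a determinant. Moving an eigenvector to a coordinate axis is an old
idea, due for Ginibre matrices to Edelman, Kostlan and Shub \cite{EKS} and used
for eigenvector questions in Refs.~\cite{ABBCS,F18}. There it is done by a
unitary similarity $U^\dagger HU$. We use instead the congruence $U^THU$, a
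classical symmetry of the Gaussian weight. A congruence changes the spectrum,
since it turns $H-w$ into $U^THU-wU^TU$. The point is that $U$ can be chosen so
that $U^TU$ differs from the identity only in a $2\times2$ block.

\textit{Main results}.---Let $J=X+iY$, where $X$ and $Y$ are independent
$N\times N$ real symmetric Gaussian matrices, each with zero mean and covariance
$\aver{X_{ij}X_{kl}}=N^{-1}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
The spectrum of $J$ is almost surely simple, because the discriminant of the
characteristic polynomial is a nonzero polynomial in the entries. Pick one of the
$N$ eigenvalues $z$ uniformly, together with a unit eigenvector $\vec v$ of
uniformly random phase, and set
\begin{equation}
  x=\tfrac N2|z|^2,\qquad y=|\vec v^T\vec v|^2 .
\end{equation}
We write $d^2z=d\mathrm{Re}z\,d\mathrm{Im}z$, and likewise for vectors. The
uniform probability measure on the unit sphere of $\mathbb C^N$ is
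$d\mu(\vec v)=\Gamma(N)\pi^{-N}\delta(\vec v^\dagger\vec v-1)\,d^2\vec v$.

\textbf{Theorem} \cite{AFS}. \emph{For every $N\ge2$, the pair $(z,\vec v)$ has
the density}
\begin{equation}\label{main}
  p(z,\vec v)=\frac{y\,e^{-x+xy/2}}{4\pi\Gamma(N)}
  \int_0^\infty u\,e^{-u}(u+x)^{N-2}(u+xy)\,du
  =\frac{N\,y\,g(x,y)}{4\pi\Gamma(N)}
\end{equation}
\emph{with respect to $d^2z\,d\mu(\vec v)$. Here, with
$\Gamma(n,x)=\int_x^\infty u^{n-1}e^{-u}du$,}
\begin{equation}\label{g}
  g(x,y)=\frac{e^{xy/2}}{N(N-1)}\Big\{x^Ne^{-x}(N-1-x+xy)
  +\Gamma(N,x)\big[(N-1)(N-2x+xy)+(1-y)x^2\big]\Big\}.
\end{equation}

In the notation of Ref.~\cite{AFS}, the theorem reads
$\mathcal P(z,\vec v)=\frac{N}{4\pi^{N+1}}\,\delta(\vec v^\dagger\vec v-1)\,y\,g(x,y)$.
The constant printed in Eq.~(6) there is $1/(8\pi^{N+1})$. The constant given
here is the one for which the total mass is one, and we shall see that it
reproduces the normalized marginals stated in that paper. The proof takes three
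steps.

\textit{Step 1: Unitary congruence}.---Put $H=\sqrt{N/2}\,J$ and
$w=\sqrt{N/2}\,z$, so that $x=|w|^2$. The entries $H_{ij}$, $i\le j$, are
independent circular complex Gaussians with $\aver{|H_{ij}|^2}=1+\delta_{ij}$.
Their density is proportional to $\exp(-\frac12\Tr H^\dagger H)$. For unitary
$U$, the map $H\mapsto U^THU$ is a linear isometry of the space of symmetric
matrices, so it preserves the law of $H$.

Fix the unit vector $\vec v$ at which the density is wanted. Its phase is
immaterial, so we take $c:=\vec v^T\vec v=\sqrt y$. The real and imaginary parts
of $\vec v$ are then orthogonal. Hence there is a real orthonormal basis
$\vec f_1,\dots,\vec f_N$ with $\vec v=\cos\theta\,\vec f_1+i\sin\theta\,\vec f_2$,
where $\cos2\theta=c$. The matrix
\[
  U=\big(\vec v,\ i\sin\theta\,\vec f_1+\cos\theta\,\vec f_2,\ \vec f_3,\dots,\vec f_N\big)
\]
is unitary. Splitting off the first row and column, we have
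\begin{equation}\label{blocks}
  U^TU=\begin{pmatrix}c&\vec b^T\\ \vec b&D\end{pmatrix},\qquad
  U^THU=\begin{pmatrix}h_0&\vec h^T\\ \vec h&G\end{pmatrix},
\end{equation}
with $D=\mathrm{diag}(c,1,\dots,1)$ and $\vec b=(i\sin2\theta,0,\dots,0)^T$, so
that $|\vec b|^2=1-y$. By invariance, $G$ is distributed as $H$ in size $N-1$.
The first column is independent of $G$ and has the density
\begin{equation}
  \varphi(h_0,\vec h)=\frac1{2\pi^N}\,e^{-|h_0|^2/2-|\vec h|^2}.
\end{equation}

\textit{Step 2: Change of variables}.---Since the phase of the eigenvector is
uniform, it suffices to study the complex line that it spans. Each line not
orthogonal to $\vec v$ is spanned by $U\binom1{\vec a}$ for a unique
$\vec a\in\mathbb C^{N-1}$. In this chart the uniform measure on lines takes the
familiar form
\begin{equation}\label{FS}
  d\mu=\Gamma(N)\,\pi^{1-N}(1+|\vec a|^2)^{-N}\,d^2\vec a ,
\end{equation}
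which is the law of the last $N-1$ components of a standard complex Gaussian
vector divided by the first. The line is an eigenline of $H$ with eigenvalue $w$
if and only if $U^T(H-w)U\binom1{\vec a}=0$. By Eq.~(\ref{blocks}), this is
equivalent to
\begin{equation}\label{Phi}
  h_0=wc+\vec a^T(G-wD)\vec a,\qquad \vec h=w\vec b-(G-wD)\vec a .
\end{equation}
For fixed $G$, Eq.~(\ref{Phi}) defines a polynomial map
$\Phi:(w,\vec a)\mapsto(h_0,\vec h)$ of $\mathbb C^N$ to itself. The eigenpairs
in the chart are exactly the preimages of the first column.

The real Jacobian of $\Phi$ is $|\det\Phi'|^2$, where $\Phi'$ is the complex
derivative. The change-of-variables formula, which needs no injectivity
\cite{EG}, states that for Borel $\psi\ge0$
\[
  \int\sum_{\vec\xi\in\Phi^{-1}(\vec\eta)}\psi(\vec\xi)\,d^2\vec\eta
  =\int\psi(\vec\xi)\,|\det\Phi'(\vec\xi)|^2\,d^2\vec\xi .
\]
Take for $\psi$ the function $\varphi\circ\Phi$ times the indicator of a Borel
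set, and average over $G$. The left-hand side becomes the mean number of
eigenpairs in that set. Eigenpairs therefore have the mean density
\begin{equation}\label{R}
  R(w,\vec a)=\aver{\varphi\big(\Phi(w,\vec a)\big)\,|\det\Phi'(w,\vec a)|^2}
\end{equation}
with respect to $d^2w\,d^2\vec a$. It is continuous by dominated convergence,
since $\varphi$ is bounded and $\det\Phi'$ is a polynomial in $w$, $\vec a$ and
$G$.

As $\vec v$ varies, the charts cover all lines. Thus $p$ exists and has a unique
continuous version, whose value at $\vec v$ can be read off at the center
$\vec a=0$ of the chart built on $\vec v$. Using Eq.~(\ref{FS}), the weight $1/N$
of each eigenvalue and $d^2w=\frac N2d^2z$, we get
$p(z,\vec v)=\pi^{N-1}R(w,0)/[2\Gamma(N)]$. At the center,
\[
  \Phi(w,0)=(wc,w\vec b),\qquad
  \Phi'(w,0)=\begin{pmatrix}c&0\\ \vec b&wD-G\end{pmatrix}.
\]
The exponent in $\varphi$ is $-xy/2-x(1-y)$, and so
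\begin{equation}\label{reduced}
  p(z,\vec v)=\frac{y\,e^{-x+xy/2}}{4\pi\Gamma(N)}\aver{|\det(G-wD)|^2}.
\end{equation}

\textit{Step 3: The determinant}.---We claim that, for any complex numbers
$d_1,\dots,d_{N-1}$,
\begin{equation}\label{det}
  \aver{\big|\det\big(G+\mathrm{diag}(d_j)\big)\big|^2}
  =\int_0^\infty u\,e^{-u}\prod_{j}(u+|d_j|^2)\,du .
\end{equation}
Identities of this kind are known from the dualities for characteristic
polynomials \cite{LZ,AAKP,For}. We prove it directly, by the classical cycle
expansion for the second moment of a random determinant.

Expand in the principal minors of $G$:
\[
  \det\big(G+\mathrm{diag}(d_j)\big)
  =\sum_{S\subseteq\{1,\dots,N-1\}}\det G_S\prod_{j\notin S}d_j .
\]
Distinct monomials in the independent circular variables $G_{ij}$, $i\le j$, are
orthogonal. Every monomial of $\det G_S$ involves exactly the indices in $S$, so
different minors are orthogonal.

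Within one minor, two permutations give the same monomial precisely when they
differ by reversing some cycles, and then they have the same sign. Pairing a
given permutation with all those that share its monomial yields a factor $2$ for
each of its cycles. Indeed, a fixed point gives $\aver{|G_{ii}|^2}=2$, a
transposition gives $\aver{|G_{ij}|^4}=2$, and a longer cycle has two
orientations, each of weight $1$. For $|S|=m$ it follows that
\[
  \aver{|\det G_S|^2}=\sum_{\alpha\in\mathfrak S_m}2^{\#\mathrm{cycles}(\alpha)}
  =\prod_{j=1}^m(j+1)=\int_0^\infty u^{m+1}e^{-u}\,du .
\]
For the middle equality, build the permutation one element at a time. The $j$th
element either opens a new cycle, with weight $2$, or is inserted after one of
the $j-1$ earlier elements. Multiplying by $\prod_{j\notin S}|d_j|^2$ and summing
over $S$ proves Eq.~(\ref{det}).

In Eq.~(\ref{reduced}), one of the $|d_j|^2$ equals $xy$ and the other $N-2$
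equal $x$. This gives the first form in Eq.~(\ref{main}). The shift $u\to u-x$
shows that
\[
  e^{-x}\int_0^\infty u\,e^{-u}(u+x)^{N-2}(u+xy)\,du
  =\Gamma(N+1,x)-x(2-y)\Gamma(N,x)+x^2(1-y)\Gamma(N-1,x).
\]
By the recurrence $\Gamma(n+1,x)=n\Gamma(n,x)+x^ne^{-x}$ at $n=N$ and $n=N-1$,
the right-hand side is $Ne^{-xy/2}g(x,y)$. The theorem is proved.
\hfill$\square$

\textit{Spectral density}.---For completeness, we now recover the consequences
drawn in Ref.~\cite{AFS}. Set
\[
  \nu=\frac{N-1}2,\qquad Q=\frac{\Gamma(N,x)}{\Gamma(N)},\qquad
  K=\frac{x^Ne^{-x}}{\Gamma(N)},\qquad B=K+(N-1-x)Q .
\]
Regrouping the terms of Eq.~(\ref{g}) gives
\begin{equation}\label{F}
  p(z,\vec v)=\frac{y\,e^{xy/2}}{4\pi}F,\qquad
  F=Q+\Big(1-\frac{x(1-y)}{N-1}\Big)B .
\end{equation}

Under $\mu$, the variable $y$ has the density $\nu(1-y)^{\nu-1}$ on $(0,1)$. To
see this, realize $\vec v$ as a normalized complex Gaussian vector. The
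$2\times2$ Gram matrix $W$ of the real and imaginary parts of that Gaussian
vector has the Wishart density, proportional to $(\det W)^{(N-3)/2}e^{-T/2}$ with
$T=\Tr W$ \cite{Mui}. In terms of
$\zeta=\vec v^T\vec v=(W_{11}-W_{22}+2iW_{12})/T$, one has
$\det W=T^2(1-|\zeta|^2)/4$ and $dW\propto T^2\,dT\,d^2\zeta$. The claim for
$y=|\zeta|^2$ follows.

Let $\omega(y)=(1-y)^\nu e^{xy/2}$. The density of $r=|z|$ is then
\[
  \rho(r)=2\pi r\int p\,d\mu
  =\frac r2\int_0^1\Big\{Q\Big[\Big(\frac x2-\nu\Big)\omega-\omega'\Big]
  -B\,y\,\omega'\Big\}\,dy .
\]
Since $\omega(0)=1$ and $\omega(1)=0$, integration by parts yields
\begin{equation}\label{rho}
  \rho(r)=\frac r2\Big\{Q+\Big[K+\frac{N-1-x}2\,Q\Big]I\Big\},\qquad
  I=\int_0^1\omega\,dy
  =e^{x/2}\Big(\frac2x\Big)^{\nu+1}\gamma\Big(\nu+1,\frac x2\Big),
\end{equation}
where $\gamma(n,x)=\Gamma(n)-\Gamma(n,x)$. Up to scaling, this is the form given
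in Ref.~\cite{CrM}. The recurrence
$(\nu+1)I=1+e^{x/2}(2/x)^{\nu+1}\gamma(\nu+2,x/2)$ turns it into Eq.~(9) of
Ref.~\cite{AFS}.

\textit{Nonorthogonality statistics}.---Because $\vec v^TJ=z\vec v^T$, the
diagonal overlap of the left and right eigenvectors is $1/y$, which we write as
$1+t$. With $|dy|=y^2dt$, the density of $t$ conditional on $|z|=r$ is
\begin{equation}\label{Pt}
  P_r(t)=\frac{r}{2\rho(r)}\,\frac{\nu\,y^3\,\omega(y)}{1-y}\,F
  =\frac{N^2r}{\Gamma(N+2)\rho(r)}\,g\Big(x,\frac1{1+t}\Big)P_0(t),
\end{equation}
where $P_0(t)=\frac14(N^2-1)\,t^{(N-3)/2}(1+t)^{-(N+3)/2}$ is its value at the
origin. These are Eqs.~(10) and (11) of Ref.~\cite{AFS}.

\textit{Large-$N$ results}.---The limits in Eqs.~(12)--(15) of Ref.~\cite{AFS}
follow from Eqs.~(\ref{rho}) and (\ref{Pt}), as shown in the End Matter. In the
bulk, $r<\sqrt2$, one has
\begin{equation}\label{bulk}
  \frac{\rho(r)}r\to1,\qquad
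  NP_r(N\tau)\to\frac{\bar\tau^2}{\tau^3}\,e^{-\bar\tau/\tau},\qquad
  \bar\tau=\frac12\Big(1-\frac{r^2}2\Big).
\end{equation}
At the edge, $r^2=2(1+s/\sqrt N)$ with $s$ fixed, put
$Q_s=\frac12\erfc(s/\sqrt2)$ and $K_s=e^{-s^2/2}/\sqrt{2\pi}$. Then
\begin{align}
  \frac{\rho(r)}r&\to\Theta(s)=\frac{Q_s}2
  +\frac{\sqrt\pi}2\,e^{s^2/4}\,\erfc\Big(-\frac s2\Big)\Big(K_s-\frac s2Q_s\Big),
  \label{edge1}\\
  \sqrt N\,P_r(\sqrt N\sigma)&\to
  \frac{e^{\frac s{2\sigma}-\frac1{4\sigma^2}}}{4\Theta(s)\sigma^3}
  \Big[Q_s+\Big(\frac1\sigma-s\Big)(K_s-sQ_s)\Big].\label{edge2}
\end{align}

\textit{Discussion}.---The proof accounts for each factor of the JPDF. The
exponential is the Gaussian weight of the one column that the eigenvalue equation
fixes. The factor $y$, which produces the $t^{-3}$ tail of the overlap, comes
from the corner entry of the Jacobian. The remaining factor is linear in $y$
because only one diagonal entry of $D$ depends on the eigenvector.

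The argument also applies when $H$ is replaced by $H+M$, with $M$ a fixed complex
symmetric matrix. In Step 2, the blocks of $wU^TU$ are then replaced by those of
$U^T(w-M)U$. Let $C$ be the lower right block of the latter. By Takagi's
factorization, a unitary congruence makes $C$ diagonal, so Eq.~(\ref{det}) still
applies and gives
\[
  p_M(z,\vec v)=\frac{y}{4\pi\Gamma(N)}\,
  e^{-|(w-M)\vec v|^2+\frac12|\vec v^T(w-M)\vec v|^2}
  \int_0^\infty u\,e^{-u}\det(u+C^\dagger C)\,du .
\]
The Gaussian weight is essential in Step 1. We do not address the universality of
the large-$N$ laws conjectured in Ref.~\cite{AFS}.

\section*{End Matter}
\subsection*{Appendix: Bulk and edge asymptotics}

The function $Q$ is the probability that a sum of $N$ independent unit
exponential variables exceeds $x$. Its limits therefore follow from the law of
large numbers and the central limit theorem, while those of $K$ follow from
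Stirling's formula. For the integral $I$, the bound
\[
  \omega(y)\le\exp\big[(x/2-\nu)y-\nu y^2/2\big],\qquad 0\le y\le1,
\]
justifies dominated convergence under both scalings below.

In the bulk, $x=N\lambda$ with $\lambda=r^2/2<1$ fixed. Then
\[
  Q\to1,\qquad K\to0,\qquad \omega(u/N)\to e^{-(1-\lambda)u/2},\qquad
  NI\to\frac2{1-\lambda},
\]
with the third limit locally uniform in $u\ge0$. For $t=N\tau$ we also have
$Ny\to1/\tau$ and $F/N\to(1-\lambda)^2$. Substitution into Eqs.~(\ref{rho}) and
(\ref{Pt}) gives Eq.~(\ref{bulk}). Since $\int_0^{\sqrt2}r\,dr=1$, Fatou's lemma
shows that the mass at $r>\sqrt2$ tends to zero, which gives the circular law for
the mean density.

At the edge, $x=N+s\sqrt N$. Then
\[
  Q\to Q_s,\qquad \frac K{\sqrt N}\to K_s,\qquad
  \omega(u/\sqrt N)\to e^{su/2-u^2/4},\qquad
  \sqrt N\,I\to\sqrt\pi\,e^{s^2/4}\,\erfc(-s/2),
\]
again locally uniformly in $u$. This gives Eq.~(\ref{edge1}). The limit
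$\Theta(s)$ is positive, because $K_s>\max(0,sQ_s)$. For $t=\sqrt N\sigma$ we
have
\[
  \sqrt N\,y\to\frac1\sigma,\qquad \frac B{\sqrt N}\to K_s-sQ_s,\qquad
  \sqrt N\Big(1-\frac{x(1-y)}{N-1}\Big)\to\frac1\sigma-s ,
\]
and Eqs.~(\ref{F}) and (\ref{Pt}) give Eq.~(\ref{edge2}).

\begin{thebibliography}{15}
\bibitem{HKKU} R. Hamazaki, K. Kawabata, N. Kura, and M. Ueda, Universality
classes of non-Hermitian random matrices, Phys. Rev. Research \textbf{2}, 023286
(2020).
\bibitem{ChM} J. T. Chalker and B. Mehlig, Eigenvector statistics in
non-Hermitian random matrix ensembles, Phys. Rev. Lett. \textbf{81}, 3367 (1998).
\bibitem{AFS} G. Akemann, Y. V. Fyodorov, and D. V. Savin, Spectral density and
eigenvector nonorthogonality in complex symmetric random matrices,
arXiv:2511.21643.
\bibitem{F25} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random
matrices, arXiv:2506.21058.
\bibitem{CrM} M. J. Crumpton and F. Mezzadri, Interpolating non-Hermitian
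universality classes A and AI$^\dagger$: eigenvalue density and transition
regime, arXiv:2606.03447.
\bibitem{XCR} Z. Xiao, Z. Chen, and S. Ryu, Exact joint eigenvalue densities of
non-Hermitian random matrices are Calogero scattering states, arXiv:2609.00164.
\bibitem{CXR} Z. Chen, Z. Xiao, and S. Ryu, Universal eigenvector statistics of
non-Hermitian random matrices, arXiv:2609.22079.
\bibitem{EKS} A. Edelman, E. Kostlan, and M. Shub, How many eigenvalues of a
random matrix are real?, J. Amer. Math. Soc. \textbf{7}, 247 (1994).
\bibitem{ABBCS} D. Armentano, C. Beltr\'an, P. B\"urgisser, F. Cucker, and
M. Shub, A stable, polynomial-time algorithm for the eigenpair problem,
arXiv:1505.03290.
\bibitem{F18} Y. V. Fyodorov, On statistics of bi-orthogonal eigenvectors in real
and complex Ginibre ensembles: combining partial Schur decomposition with
supersymmetry, Commun. Math. Phys. \textbf{363}, 579 (2018).
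\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions} (CRC Press, 1992), Sec.~3.3. The formula is stated there
for Lipschitz maps. It extends to polynomial maps by restriction to balls and
monotone convergence.
\bibitem{LZ} D.-Z. Liu and L. Zhang, Duality in non-Hermitian random matrix
theory, Nucl. Phys. B \textbf{1004}, 116559 (2024).
\bibitem{AAKP} G. Akemann, N. Ayg\"un, M. Kieburg, and P. P\"a{\ss}ler, Complex
symmetric, self-dual, and Ginibre random matrices: analytical results for three
classes of bulk and edge statistics, J. Phys. A \textbf{58}, 125204 (2025).
\bibitem{For} P. J. Forrester, Dualities for characteristic polynomial averages
of complex symmetric and self dual non-Hermitian random matrices, J. Phys. A
\textbf{58}, 075201 (2025).
\bibitem{Mui} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}
(Wiley, 1982), Sec.~3.2.
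\end{thebibliography}
\end{document}
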